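\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Invisible tensors on nontrapping surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an open set of nontrapping metrics on the disk, with concave boundary, for which the geodesic ray transform has an infinite dimensional kernel on functions and, modulo potential fields, on tensors of every order. This answers in the negative the injectivity question for nontrapping surfaces with arbitrary boundary.
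\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact connected oriented surface with smooth boundary, not necessarily convex, and let $SM$ be its unit circle bundle. The surface is called \emph{nontrapping} if it contains no geodesic of infinite length. In this case the ray transform of $f\in C^\infty(SM)$ assigns to each maximal unit speed geodesic $\gamma$ the number
\[
If(\gamma)=\int f(\gamma(t),\dot\gamma(t))\,dt.
\]
A symmetric $m$-tensor field is viewed as a function on $SM$ by evaluating it on $(v,\dots,v)$, and $I_m$ denotes the restriction of $I$ to these functions. The kernel of $I_m$ contains the \emph{potential} tensors, which are the symmetrized covariant derivatives of $(m-1)$-tensors vanishing on $\partial M$. For $m=0$ the only potential tensor is $0$. One says that $I_m$ is \emph{$s$-injective} if its kernel contains nothing else.

The standard examples in which $I_0$ fails to be injective contain trapped geodesics. It is natural to ask whether trapping is the only obstruction; see \cite[Section 3.4]{R}, and \cite[Question 2.4]{Sa} for the problem of finding other examples. This question is most often posed for strictly convex boundaries. Here we consider arbitrary boundaries, and we show that the answer is no.

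Let $g_0$ be the round metric on the unit sphere $S^2\subset\R^3$. For $\abs a<1$ consider the cap
\[
M_a=\{x\in S^2\,;\,x_3\geq -a\}.
\]

\begin{Theorem}\label{thm:main}
Let $0<a<1$. There is a $C^\infty$-open set $\cG$ of metrics on $S^2$, with $g_0$ in its closure, such that for each $g\in\cG$:
\begin{enumerate}
\item[(a)] $(M_a,g)$ is nontrapping and has strictly concave boundary;
\item[(b)] for every $m\geq0$, the smooth tensors in $\ker I_m$ with compact support in the interior of $M_a$ span an infinite dimensional space modulo potential tensors.
\end{enumerate}
The set $\cG$ contains real analytic metrics. If $a<1/\sqrt2$, it contains $e^{2\eps x_1x_3}g_0$ for all sufficiently small $\eps\neq0$.
\end{Theorem}

Since the tensors in (b) vanish near the boundary, it is immaterial whether a geodesic is stopped or continued when it touches $\partial M$ tangentially.

The ray transform on functions is the linearization of the problem of finding a sound speed from travel times. Its theory is best developed for \emph{simple} surfaces, which are nontrapping, have strictly convex boundary and have no conjugate points. For these, $s$-injectivity is due to Mukhometov \cite{Mu} when $m=0$, to Anikonov and Romanov \cite{AR} when $m=1$, and to Paternain, Salo and Uhlmann \cite{PSU} for all $m$. The round caps $M_a$ with $a<0$ are simple. Letting $a\to0$ in Theorem \ref{thm:main} and identifying the caps with a fixed disk, we obtain counterexamples as close as we wish to simple metrics in the $C^\infty$ topology.

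Nonconvex boundaries were treated by Sharafutdinov \cite{Sh} for subdomains of a convex manifold on which a stability estimate holds. Dairbekov \cite{D} proved $s$-injectivity for $m=0,1$ on nontrapping manifolds without conjugate points. On surfaces this was extended to all $m$ by Guillarmou, Mazzucchelli and Tzou \cite[Theorem 4]{GMT}. In the other direction, it was conjectured in \cite{PSU} that conjugate points may be allowed on a nontrapping surface if the boundary is strictly convex, and proofs have appeared in the recent preprints \cite{P1,P2}. Our examples do not bear on that conjecture. They show that, although either one of the two hypotheses (convexity, absence of conjugate points) can be removed, they cannot both be removed.

Stefanov and Uhlmann \cite{SU} allow both nonconvex boundaries and conjugate points. They prove generic $s$-injectivity under a topological assumption, provided that every covector is conormal to some geodesic free of conjugate points. As $\cG$ is open, not even generic injectivity holds among all nontrapping surfaces.

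The closest earlier work is that of Monard, Stefanov and Uhlmann \cite{MSU}. They show that on a surface, singularities placed at conjugate points can cancel in the ray transform. This gives nonsmooth $f$ for which $If$ is smooth, and thus instability, but it leaves uniqueness open. Exact cancellation is classical on the round cap $M_a$ with $a>0$, where every odd function supported in $\{\abs{x_3}<a\}$ integrates to zero along all maximal geodesics. That example depends on the antipodal symmetry, and the equator is trapped. Theorem \ref{thm:main} says that the kernel survives when both features are destroyed. To our knowledge no nontrapping example with $\ker I_0\neq0$ has appeared in the literature.

The kernel is large enough to hide any prescribed local profile.

\begin{Theorem}\label{thm:profile}
The set $\cG$ may be chosen with the following additional property. Let $g\in\cG$, let $m\geq0$ and let $p$ be a point of the equator $\{x_3=0\}$. There is a closed disk $B$ centered at $p$ such that every smooth symmetric $m$-tensor on $B$ extends to an element of $\ker I_m$ with compact support in the interior of $M_a$.
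\end{Theorem}

For instance, there is a real $1$-form $\alpha\in\ker I_1$ with $d\alpha\neq0$. The unitary connection $d+i\alpha$ is then not flat, yet it has trivial parallel transport along every maximal geodesic. On simple surfaces this cannot happen \cite{PSU2}. The topology of the disk plays no special role either.

\begin{Corollary}\label{cor:topology}
Every compact connected oriented surface with nonempty boundary has a nontrapping metric for which no $I_m$, $m\geq0$, is $s$-injective.
\end{Corollary}

These results come from a solvability theorem. Let $U$ be the interior of $M$, let $K$ be the Gaussian curvature, and let $\Omega_k$ be the space of smooth functions on $SM$ which are multiplied by $e^{ik\theta}$ when $v$ is rotated by the angle $\theta$. For $m\geq0$ the elements of $\Omega_m$ are complex trace free $m$-tensors.

\begin{Definition}\label{def:focusing}
An open set $\omega$ with compact closure in $U$ is \emph{focusing} if, for every maximal geodesic $\gamma$ of $U$ and every nonzero real solution of $\ddot y+K(\gamma(t))y=0$, there is a time $t$ with $y(t)=0$ and $\gamma(t)\in\omega$.
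\end{Definition}

\begin{Theorem}\label{thm:solve}
Let $(M,g)$ be a nontrapping surface with a focusing set $\omega$, and let $m\geq0$. There is a finite dimensional space $\cK\subset C^\infty(SU)$ with the following property. If $h\in C_c^\infty(SU)$ satisfies $h(x,-v)=(-1)^mh(x,v)$ and $\int_{SU}Fh=0$ for all $F\in\cK$, then there is $\psi\in\Omega_m$, supported over $\overline\omega$, such that $I\psi=Ih$.
\end{Theorem}

Thus, up to finitely many linear conditions, the data of any even integrand with compact support can be reproduced by a function supported in $\overline\omega$.

The proof is by duality, and what it needs is a regularity theorem for distributions invariant under the geodesic flow. We cut the vertical Fourier series of such a distribution at one mode. Each half solves a transport equation whose source involves only that mode. Truncations of this kind go back to Guillemin and Kazhdan \cite{GK}, and one-sided solutions of transport equations are the main tool of \cite{PSU}. The wave front set of each half lies in a half-space, a fact used by Guillarmou \cite{G} for Anosov flows. At a zero of a Jacobi field the flow carries a covector from one half-space to the other, so neither half can be singular there. From regularity we pass to solvability by the method of Duistermaat and H\"ormander \cite{DH} for operators of real principal type.

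Section \ref{sec:prelim} fixes notation. The regularity theorem is proved in Section \ref{sec:invariant} and Theorem \ref{thm:solve} in Section \ref{sec:solve}. In Section \ref{sec:caps} we show that caps larger than a hemisphere have focusing sets and can be made nontrapping by a small change of the metric.

\section{Preliminaries}\label{sec:prelim}

We write $X$ for the geodesic vector field, $\varphi_t$ for its flow, $V$ for the generator of rotations in the fibers of $SM$, and $X_\perp=[X,V]$. These three fields form a frame, and
\[
[V,X_\perp]=X,\qquad [X,X_\perp]=-KV.
\]
As in \cite{GK}, the operators $\eta_\pm=(X\pm iX_\perp)/2$ map $\Omega_k$ to $\Omega_{k\pm1}$, and $X=\eta_++\eta_-$. If the metric is $e^{2\lambda}\abs{dz}^2$ in a local complex coordinate and $\theta$ is the corresponding angle in the fibers, then $V=\partial_\theta$ and
\begin{equation}\label{eq:dbar}
\eta_-\bigl(b(z)e^{ik\theta}\bigr)=e^{-(k+1)\lambda}\,\partial_{\bar z}\bigl(be^{k\lambda}\bigr)\,e^{i(k-1)\theta}.
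\end{equation}

Distributions on $SU$ are paired bilinearly with test functions by means of the Liouville measure. Each $F\in\mathcal D'(SU)$ has a Fourier series $F=\sum F_k$, with $VF_k=ikF_k$, which converges in $\mathcal D'(SU)$. We say that $F$ has \emph{parity $m$} if $F_k=0$ whenever $k-m$ is odd. This is equivalent to $F(x,-v)=(-1)^mF(x,v)$. For a test function $u$ we have
\begin{equation}\label{eq:pairing}
\pair{F}{u_m}=\pair{F_{-m}}{u}.
\end{equation}

The complex symmetric $m$-tensors correspond to the elements of $\Omega_{-m}\oplus\Omega_{-m+2}\oplus\dots\oplus\Omega_m$, and the symmetrized covariant derivative corresponds to $X$; see \cite[Section 2]{PSU}. The next observation guarantees that the tensors we construct are not potential.

\begin{Proposition}\label{prop:notpotential}
If $m\geq0$ and $f\in\Omega_m$ is potential, then $f=0$.
\end{Proposition}

\begin{proof}
We may assume that $m\geq1$. Write $f=Xu$, where $u|_{\partial(SM)}=0$ and $u_k=0$ for $\abs k\geq m$. Suppose that $u\neq0$, and let $k$ be the least index with $u_k\neq0$. Since $k-1<m$, we have $\eta_-u_k=(Xu)_{k-1}=0$. By \eqref{eq:dbar}, $u_k$ is locally a nonvanishing multiple of a holomorphic function. It vanishes over $\partial M$ and $M$ is connected, so $u_k=0$. This is a contradiction.
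\end{proof}

Next we locate the singularities of a one-sided Fourier series.

\begin{Proposition}\label{prop:halfspace}
Let $F\in\mathcal D'(SU)$ and $n\in\mathbb Z$. The wave front set of $F^+=\sum_{k>n}F_k$ is contained in $\{\zeta\in T^*SU\,;\,\zeta(V)\geq0\}$, and that of $F^-=\sum_{k<n}F_k$ is contained in $\{\zeta\,;\,\zeta(V)\leq0\}$.
\end{Proposition}

\begin{proof}
In local coordinates write $F_k=b_k(x)e^{ik\theta}$, and let $\chi(x)$ and $\beta(\theta)$ be cutoff functions. Since $F$ has locally finite order, there are $C$ and $N$ such that $\abs{\widehat{\chi b_k}(\xi)}\leq C(1+\abs\xi+\abs k)^N$. The Fourier transform of $\chi\beta F^+$ at $(\xi,\tau)$ equals
\[
\sum_{k>n}\widehat{\chi b_k}(\xi)\,\hat\beta(\tau-k).
\]
Fix $c>0$. If $\tau\leq-c\abs\xi$ and $\abs\tau$ is large, then $\abs{\tau-k}\geq c'(\abs\xi+\abs\tau+\abs k)$ for all $k>n$, with $c'>0$. Hence the sum decays rapidly in this cone. As $\zeta(V)=\tau$, this proves the claim for $F^+$. The proof for $F^-$ is the same with the signs reversed.
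\end{proof}

The bicharacteristics of $X$ are the curves $\zeta(t)=(d\varphi_t^{-1})^T\zeta(0)$ with $\zeta(0)\neq0$ and $\zeta(0)(X)=0$. For any vector field $W$, the derivative of $\zeta(t)(W)$ is $\zeta(t)([X,W])$. Therefore
\begin{equation}\label{eq:jacobi}
y(t):=\zeta(t)(V)\quad\text{satisfies}\quad \dot y=\zeta(t)(X_\perp),\qquad \ddot y+Ky=0.
\end{equation}
In particular $y$ is a nonzero solution of the Jacobi equation, and it changes sign at each of its zeros.

We will use two classical theorems. The first is propagation of singularities \cite[Theorem 26.1.4]{H}, in the following form. If $Xu$ is microlocally in $H^s$ along a segment of a bicharacteristic, and $u$ is microlocally in $H^s$ at one point of the segment, then $u$ is microlocally in $H^s$ along all of it. The second is the Banach--Dieudonn\'e theorem \cite[Theorem 37.1]{T}. It states that a linear subspace of the dual of a Fr\'echet space $E$ is weak-$*$ closed if its intersection with the polar of each neighborhood of $0$ is weak-$*$ closed. When $E$ is separable these polars are weak-$*$ metrizable, so it suffices to consider sequences.

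\section{Invariant distributions}\label{sec:invariant}

Throughout this section $\omega$ is a focusing set and $m\geq0$ is fixed. We put $n=-m$ and
\[
\cI=\{F\in\mathcal D'(SU)\,;\,XF=0\text{ and $F$ has parity $m$}\}.
\]
No condition is imposed on $F$ near $\partial M$. This is what allows us to ignore glancing geodesics. The main point is that the single Fourier mode $F_n$, observed over $\omega$, governs the regularity of $F$ everywhere.

\begin{Proposition}\label{prop:regularity}
Let $s\in\R$. If $F\in\cI$ and $F_n\in H^{s+1}_\loc(S\omega)$, then $F\in H^s_\loc(SU)$.
\end{Proposition}

\begin{proof}
Write $F=F^-+F_n+F^+$ as in Proposition \ref{prop:halfspace}. The equation $XF=0$ says that $\eta_+F_{k-1}+\eta_-F_{k+1}=0$ for all $k$. By parity $F_{n\pm1}=0$, and so
\[
XF^+=\eta_-F_{n+2}=-\eta_+F_n,\qquad XF^-=\eta_+F_{n-2}=-\eta_-F_n.
\]
Hence $XF^\pm\in H^s_\loc(S\omega)$.

By ellipticity, $F$ is microlocally smooth at every covector with $\zeta(X)\neq0$. Any other nonzero covector lies on a maximal bicharacteristic $\zeta(t)$ in $T^*SU$, which projects to a maximal geodesic $\gamma$ of $U$. Let $y$ be as in \eqref{eq:jacobi}. Since $\omega$ is focusing, there is $t_0$ with $y(t_0)=0$ and $\gamma(t_0)\in\omega$. Choose an open interval $J$ containing $t_0$ such that $\gamma(J)\subset\omega$.

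The function $y$ takes both signs in $J$. By Proposition \ref{prop:halfspace}, $F^+$ is microlocally smooth at $\zeta(t)$ when $y(t)<0$, and $F^-$ is microlocally smooth at $\zeta(t)$ when $y(t)>0$. Propagating within $J$, we find that both $F^+$ and $F^-$ are microlocally in $H^s$ at $\zeta(t_0)$. The same is true of $F_n$, and hence of $F$. Finally, $XF=0$ holds in all of $SU$, so this regularity propagates along the whole bicharacteristic.
\end{proof}

We now turn this into a compactness statement. Define
\[
\cK=\{F\in\cI\,;\,F_n=0\text{ in }S\omega\}.
\]

\begin{Proposition}\label{prop:compact}
The space $\cK$ is finite dimensional and consists of smooth functions. If $F^j\in\cI$ and the sequence $F^j_n$ is bounded in $H^{s+1}_\loc(S\omega)$ for some $s$, then there are $G^j\in\cK$ such that a subsequence of $F^j-G^j$ converges in $\mathcal D'(SU)$ to an element of $\cI$.
\end{Proposition}

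\begin{proof}
Let $\cI^s=\cI\cap H^s_\loc(SU)$, which is a Fr\'echet space. Fix $\chi\in C_c^\infty(SU)$ equal to $1$ over $\overline\omega$, and put $\norm F_s=\norm{\chi F}_{H^s}$. Every orbit of the flow in $SU$ meets $S\omega$. Thus each point of $SU$ has a neighborhood $W$ which the flow carries into $S\omega$ in some time $t$, without leaving $SU$. For $F\in\cI$ we have $F=F\circ\varphi_t$ in $W$. A partition of unity now shows that every seminorm of $H^s_\loc(SU)$ is bounded on $\cI^s$ by a multiple of $\norm\cdot_s$. Hence $\cI^s$ is a Banach space with this norm. By Rellich's theorem, the inclusion $\cI^s\to\cI^{s-1}$ is compact.

Consider the Fr\'echet space of those $F\in\cI^{s-1}$ for which $F_n\in H^{s+1}_\loc(S\omega)$. By Proposition \ref{prop:regularity} it is contained in $\cI^s$, and the inclusion has closed graph. So there are $C>0$ and $\chi_s\in C_c^\infty(\omega)$ such that all its elements satisfy
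\begin{equation}\label{eq:estimate}
\norm F_s\leq C\bigl(\norm{\chi_sF_n}_{H^{s+1}}+\norm F_{s-1}\bigr).
\end{equation}

The elements of $\cK$ are smooth by Proposition \ref{prop:regularity}. On $\cK$, \eqref{eq:estimate} reads $\norm F_s\leq C\norm F_{s-1}$. The unit ball of $\cK$ is therefore compact, and $\dim\cK<\infty$.

Now let $F^j$ be as in the statement. Then $F^j\in\cI^s$, again by Proposition \ref{prop:regularity}. After subtracting elements of $\cK$, we may assume that $\norm{F^j}_s$ is the distance from $F^j$ to $\cK$ in $\cI^s$. We claim that these norms are bounded. If not, we pass to a subsequence along which they tend to infinity, and set $\tilde F^j=F^j/\norm{F^j}_s$. Then $\tilde F^j_n\to0$ in $H^{s+1}_\loc(S\omega)$, and a further subsequence of $\tilde F^j$ converges in $\cI^{s-1}$. By \eqref{eq:estimate} applied to differences, it converges in $\cI^s$. The limit belongs to $\cK$ and is at distance $1$ from $\cK$, which is impossible. Thus $F^j$ is bounded in $\cI^s$, and a subsequence converges in $\cI^{s-1}$.
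\end{proof}

\section{Solvability}\label{sec:solve}

We keep the notation of the previous section. Theorem \ref{thm:solve} reduces to the following dual statement.

\begin{Proposition}\label{prop:dual}
Let $h\in C_c^\infty(SU)$ satisfy $\pair Fh=0$ for all $F\in\cK$. Then there is $\psi\in\Omega_m$, supported over $\overline\omega$, such that $\pair F\psi=\pair Fh$ for all $F\in\cI$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm:solve}]
Let $\psi$ be given by Proposition \ref{prop:dual}, and let $\gamma$ be a maximal geodesic of $U$. It has finite length, and it approaches $\partial M$ at both ends. The formula
\[
\pair Fu=\int\bigl[u(\gamma(t),\dot\gamma(t))+(-1)^mu(\gamma(t),-\dot\gamma(t))\bigr]\,dt,\qquad u\in C_c^\infty(SU),
\]
therefore defines a distribution with $XF=0$. It has parity $m$, so $F\in\cI$. Since $\psi-h$ also has parity $m$, the number $\pair F{\psi-h}=0$ is twice the integral of $\psi-h$ along $\gamma$. A maximal geodesic of $M$ meets $U$ in a union of maximal geodesics of $U$, and $\psi-h$ vanishes near the boundary. Hence $I\psi=Ih$.
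\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dual}]
Let $E$ be the closure in $C^\infty(SM)$ of $\Omega_m\cap C_c^\infty(S\omega)$. This is a separable Fr\'echet space, and its elements belong to $\Omega_m$ and are supported over $\overline\omega$. Each $F\in\cI$ restricts to a functional $RF\in E'$. By \eqref{eq:pairing}, the kernel of $R$ is $\cK$. We claim that
\[
\mathcal L=\{RF\,;\,F\in\cI,\ \pair Fh=0\}
\]
is weak-$*$ closed in $E'$.

Suppose that $F^j\in\cI$ and $\pair{F^j}h=0$, that the $RF^j$ lie in the polar of a fixed neighborhood of $0$, and that $RF^j\to T$ in the weak-$*$ topology. There are $C$ and $N$ such that $\abs{\pair{F^j}u}\leq C\norm u_{H^N}$ for all $u\in E$ and all $j$. For $u\in C_c^\infty(S\omega)$ we have $u_m\in E$, so \eqref{eq:pairing} gives
\[
\abs{\pair{F^j_n}u}=\abs{\pair{F^j}{u_m}}\leq C'\norm u_{H^N}.
\]
Thus $F^j_n$ is bounded in $H^{-N}_\loc(S\omega)$. Subtracting an element of $\cK$ from $F^j$ changes neither $RF^j$ nor $\pair{F^j}h$. By Proposition \ref{prop:compact} we may therefore assume that $F^j\to F\in\cI$ in $\mathcal D'(SU)$. Then $T=RF$ and $\pair Fh=0$, so $T\in\mathcal L$. The claim follows from the Banach--Dieudonn\'e theorem.

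If $\pair Fh=0$ for all $F\in\cI$, we take $\psi=0$. Otherwise choose $F^0\in\cI$ with $\pair{F^0}h=1$. Since $h$ is annihilated by $\ker R$, the functional $RF^0$ does not belong to $\mathcal L$. As $\mathcal L$ is weak-$*$ closed, the Hahn--Banach theorem gives $\psi\in E$ which is annihilated by $\mathcal L$ and satisfies $\pair{F^0}\psi=1$. For any $F\in\cI$ we have $R(F-\pair FhF^0)\in\mathcal L$, and therefore $\pair F\psi=\pair Fh$.
\end{proof}

Elements of the kernel are obtained by taking $h$ to be nonzero at a point outside $\overline\omega$.

\begin{Proposition}\label{prop:profile}
Let $(M,g)$ be nontrapping, let $\omega$ be focusing, and let $p\in U\setminus\overline\omega$ and $m\geq0$. If $B$ is a sufficiently small closed disk centered at $p$, then for every $\phi\in\Omega_m$ there is $f\in\Omega_m\cap C_c^\infty(SU)$ such that $f=\phi$ over $B$ and $If=0$.
\end{Proposition}

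\begin{proof}
The space $\cK'=\{F_n\,;\,F\in\cK\}$ is finite dimensional and consists of smooth functions. The subspace of those elements which are supported over $B$ decreases as $B$ shrinks, so it is eventually constant. A smooth function supported over $\{p\}$ is zero. Hence this subspace is trivial when $B$ is small, and we may also assume that $B\subset U\setminus\overline\omega$.

It follows that every linear functional on $\cK'$ is given by pairing with an element of $\Omega_m$ compactly supported over $U\setminus B$. We multiply $\phi$ by a function in $C_c^\infty(U)$ which equals $1$ on $B$, and add a suitable element of this kind. This produces $h\in\Omega_m\cap C_c^\infty(SU)$ which equals $\phi$ over $B$ and is annihilated by $\cK'$. By \eqref{eq:pairing} it is also annihilated by $\cK$. Let $\psi$ be given by Theorem \ref{thm:solve} and put $f=h-\psi$.
\end{proof}

\section{Spherical caps}\label{sec:caps}

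Fix $0<a<1$, so that now $M=M_a$ and $U=\{x_3>-a\}$. Two geometric facts remain to be proved.

\begin{Proposition}\label{prop:capfocusing}
Let $D$ be a closed round disk contained in $\{\abs{x_3}<a/2\}$, and let $\omega=\{x_3>-a/2\}\setminus D$. For every metric $g$ in some $C^\infty$-neighborhood of $g_0$, the boundary of $(M_a,g)$ is strictly concave and $\omega$ is focusing.
\end{Proposition}

\begin{Proposition}\label{prop:capnontrapping}
There is a real polynomial $\sigma$ on $\R^3$ such that $(M_a,e^{2\eps\sigma}g_0)$ is nontrapping for all sufficiently small $\eps\neq0$. If $a<1/\sqrt2$, one may take $\sigma=x_1x_3$.
\end{Proposition}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:profile}]
Cover the equator by the interiors of finitely many disks $D$ as in Proposition \ref{prop:capfocusing}. Let $\mathcal N$ be an open neighborhood of $g_0$ in which that proposition holds for all of them, and let $\cG$ be the set of $g\in\mathcal N$ for which $(M_a,g)$ is nontrapping. Nontrapping means that every geodesic of $(S^2,g)$ visits the open set $\{x_3<-a\}$. Since the unit circle bundle is compact, this is an open condition on $g$. Hence $\cG$ is open, and it contains the real analytic metrics of Proposition \ref{prop:capnontrapping} when $\eps\neq0$ is small. Part (a) of Theorem \ref{thm:main} holds by construction.

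Let $g\in\cG$ and let $p$ be on the equator. Then $p$ is in the interior of one of the disks $D$, so it lies outside the closure of the corresponding focusing set. By Proposition \ref{prop:profile}, the kernel of $I$ in $\Omega_m\cap C_c^\infty(SU)$ is infinite dimensional. By Proposition \ref{prop:notpotential} it contains no nonzero potential tensor. This proves (b) for complex tensors. The kernel and the space of potential tensors are the complexifications of their real counterparts, so (b) also holds for real tensors.

Finally, choose $B$ so small that Proposition \ref{prop:profile} applies to each of the orders $0,\dots,m$. A real symmetric $m$-tensor on $B$ can be written as $\sum\operatorname{Re}\phi_k$ over $B$, where $\phi_k\in\Omega_k$, $0\leq k\leq m$ and $m-k$ is even. Let $f_k$ be the extensions given by Proposition \ref{prop:profile}. Then $\sum\operatorname{Re}f_k$ is a real symmetric $m$-tensor with the properties required in Theorem \ref{thm:profile}. The complex case follows by linearity.
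\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:capfocusing}]
The $g_0$-Hessian of $x_3$ is $-x_3g_0$. Hence for $g$ near $g_0$, the $g$-Hessian of $x_3$ is at least $(a/4)g$ on $\{x_3\leq-a/2\}$. In particular $\partial M_a$ is strictly concave. Suppose that a geodesic passes through a point of $U$ where $x_3<-a/2$, and follow it in a direction in which the derivative of $x_3$ is nonnegative. Then $x_3$ increases until it reaches $-a/2$. Thus every maximal geodesic of $U$ meets the compact set $Q=\{x_3\geq-a/2\}$.

Now let $\gamma$ be a $g_0$-geodesic of $S^2$ with $\gamma(0)\in Q$, and let $y$ be a nonzero solution of $\ddot y+y=0$. We can write
\[
x_3(\gamma(t))=A\cos(t-t_0),\qquad A\geq0,\quad\abs{t_0}\leq\pi.
\]
The set $J$ of those $t\in[t_0-\pi,t_0+\pi]$ for which $\gamma(t)\in U$ is an interval containing $0$. We claim that $y$ has a zero $t_*\in J$ with $\gamma(t_*)\in\omega$.

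The zeros of $y$ are spaced $\pi$ apart, so there is a zero $t_1$ with $\abs{t_1-t_0}\leq\pi/2$. Then $x_3(\gamma(t_1))\geq0$. If $\gamma(t_1)\notin D$ we take $t_*=t_1$. If $\gamma(t_1)\in D$, let $t_*$ be one of the zeros $t_1\pm\pi$, chosen so that $\abs{t_*-t_0}\leq\pi$. The point $\gamma(t_*)=-\gamma(t_1)$ lies in $\{\abs{x_3}<a/2\}$. It does not lie in $D$, because $D$ has radius less than $\pi/2$. So $t_*\in J$ and $\gamma(t_*)\in\omega$, as claimed.

The zero $t_*$ is simple, the segment of $\gamma$ between $0$ and $t_*$ lies in the open set $U$, and its endpoint lies in the open set $\omega$. A zero with these properties persists under small changes of the metric and of the initial data of $\gamma$ and $y$. After normalizing $y(0)^2+\dot y(0)^2=1$, the initial data over $Q$ range over a compact set. Hence such a zero exists for all these data and all $g$ in a fixed neighborhood of $g_0$. Together with the first paragraph, this shows that $\omega$ is focusing.
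\end{proof}

For the last proposition we use the known fact that the geodesics of a nearly round sphere are slowly drifting great circles, and that the drift is Hamiltonian, with Hamiltonian given by the Funk transform of the perturbation; see for example \cite{Si}. We include the short computation. In what follows $\nabla$ is the gradient for $g_0$ and $\cdot$ is the scalar product of $\R^3$.

\begin{proof}[Proof of Proposition \ref{prop:capnontrapping}]
For $L\in S^2$ let $c(t)$ be a unit speed great circle with $c\times\dot c=L$. The Funk transform of $\sigma$ is
\[
\mathcal H(L)=\int_0^{2\pi}\sigma(c(t))\,dt.
\]
If $w\perp L$, the infinitesimal rotation with axis $L\times w$ moves $L$ with velocity $w$ and moves $c$ with velocity $-(c\cdot w)L$. Therefore
\begin{equation}\label{eq:funk}
\nabla\mathcal H(L)\cdot w=-\int_0^{2\pi}\bigl(\nabla\sigma(c)\cdot L\bigr)(c\cdot w)\,dt.
\end{equation}

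Let $x(t)$ be a geodesic of $e^{2\eps\sigma}g_0$, parametrized by $g_0$-arc length, and put $L(t)=x\times\dot x$. By the formula for geodesic curvature under a conformal change,
\[
\ddot x=-x+\eps(\nabla\sigma\cdot L)L,\qquad\text{and so}\qquad
\dot L=-\eps(\nabla\sigma\cdot L)\,L\times x.
\]
On any time interval of length $2\pi$, the curve $x$ stays within $O(\eps)$ in $C^1$ of the great circle tangent to it at the initial time. Consider the function $\ell=L_2/L_3$. Its derivative along the geodesic is
\[
-\eps(\nabla\sigma\cdot L)\,\bigl(x\cdot(\nabla\ell\times L)\bigr).
\]
Integrating, and using \eqref{eq:funk} with $w=\nabla\ell\times L$, we obtain
\begin{equation}\label{eq:drift}
\ell(L(t+2\pi))-\ell(L(t))=\eps\,\Delta(L(t))+O(\eps^2),
\end{equation}
where $\Delta(L)=\det(\nabla\mathcal H,\nabla\ell,L)$. The error is uniform as long as $L(t)$ stays in a compact subset of $\{L_3\neq0\}$.

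For $0<b<1$ let $P_b=\{L\in S^2\,;\,L_1^2+L_2^2\leq b^2\}$. Suppose that $\Delta$ has no zeros in $P_a$. Then it has no zeros in $P_b$ for some $b\in(a,1)$. Assume that $x(t)\in M_a$ for all $t\geq0$. The minimum of $x_3$ on the great circle with normal $L$ is $-(L_1^2+L_2^2)^{1/2}$. Hence, if $\eps$ is small, $L(t)\in P_b$ for all $t\geq0$. By continuity $L(t)$ remains in one component of $P_b$, on which $\Delta$ has a fixed sign and is bounded away from zero. If $\eps\neq0$ is small enough, independently of the geodesic, \eqref{eq:drift} shows that $\abs{\ell(L(2\pi j))}\to\infty$ as $j\to\infty$. This is impossible, since $\ell$ is bounded on $P_b$. Thus $(M_a,e^{2\eps\sigma}g_0)$ is nontrapping.

It remains to choose $\sigma$ so that $\Delta\neq0$ in $P_a$. The determinant may be computed with the Euclidean gradients of any extensions of $\mathcal H$ and $\ell$. For $\sigma=x_1x_3$ we find
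\[
\mathcal H=-\pi L_1L_3,\qquad \Delta=-\pi\,\frac{1-2L_1^2}{L_3},
\]
which settles the case $a<1/\sqrt2$. For general $a$, let $\mathcal H_0$ be a smooth even function on $S^2$ which equals $L_1/L_3$ near $P_a$. Then $\det(\nabla\mathcal H_0,\nabla\ell,L)=L_3^{-3}$ in $P_a$. The determinant therefore has no zeros in $P_a$ if $\mathcal H_0$ is replaced by an even polynomial $\mathcal H$ sufficiently close to it in $C^1(S^2)$. On spherical harmonics of degree $2j$, the Funk transform is multiplication by $2\pi$ times the value at $0$ of the Legendre polynomial of degree $2j$, and this value is not zero \cite[Section 3.4]{Gr}. So $\mathcal H$ is the Funk transform of an even polynomial $\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:topology}]
The given surface $N$ is a disk with finitely many $1$-handles attached. We may thus embed $M_a$ in the interior of $N$, preserving orientation, and attach finitely many disjoint arcs to $\partial M_a$, so that $N$ is diffeomorphic to the regular neighborhoods of the union $Z$ of $M_a$ and the arcs. Take $g\in\cG$ and extend $g|_{M_a}$ to $N$. After a small perturbation, none of the arcs contains a geodesic segment.

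A geodesic contained in $Z$ must then lie in $M_a$, so $Z$ contains no geodesic ray. If every neighborhood of $Z$ contained a ray, a limit of their initial vectors would give a ray in $Z$. Hence a sufficiently small regular neighborhood $N'$ of $Z$ is nontrapping.

For each $m$ we have found a nonzero $f\in\Omega_m\cap C_c^\infty(SU)$ which integrates to zero along all maximal geodesics of $U$. Its extension by zero lies in the kernel of the ray transform of $N'$, and it is not potential by Proposition \ref{prop:notpotential}. Therefore the real or the imaginary part of $f$ is a real element of the kernel which is not potential.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} Yu.E. Anikonov, V.G. Romanov, \emph{On uniqueness of determination of a form of first degree by its integrals along geodesics}, J. Inverse Ill-Posed Probl. \textbf{5} (1997), 487--490.

\bibitem{D} N.S. Dairbekov, \emph{Integral geometry problem for nontrapping manifolds}, Inverse Problems \textbf{22} (2006), 431--445.

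\bibitem{DH} J.J. Duistermaat, L. H\"ormander, \emph{Fourier integral operators. II}, Acta Math. \textbf{128} (1972), 183--269.

\bibitem{Gr} H. Groemer, \emph{Geometric applications of Fourier series and spherical harmonics}, Cambridge University Press, 1996.

\bibitem{G} C. Guillarmou, \emph{Invariant distributions and X-ray transform for Anosov flows}, J. Differential Geom. \textbf{105} (2017), 177--208.

\bibitem{GMT} C. Guillarmou, M. Mazzucchelli, L. Tzou, \emph{Boundary and lens rigidity for non-convex manifolds}, Amer. J. Math. \textbf{143} (2021), 533--575. Numbering as in arXiv:1711.10059.

\bibitem{GK} V. Guillemin, D. Kazhdan, \emph{Some inverse spectral results for negatively curved 2-manifolds}, Topology \textbf{19} (1980), 301--312.

\bibitem{H} L. H\"ormander, \emph{The analysis of linear partial differential operators IV}, Springer, 1985.

\bibitem{MSU} F. Monard, P. Stefanov, G. Uhlmann, \emph{The geodesic ray transform on Riemannian surfaces with conjugate points}, Comm. Math. Phys. \textbf{337} (2015), 1491--1513.

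\bibitem{Mu} R.G. Mukhometov, \emph{The reconstruction problem of a two-dimensional Riemannian metric, and integral geometry}, Dokl. Akad. Nauk SSSR \textbf{232} (1977), 32--35.

\bibitem{PSU2} G.P. Paternain, M. Salo, G. Uhlmann, \emph{The attenuated ray transform for connections and Higgs fields}, Geom. Funct. Anal. \textbf{22} (2012), 1460--1489.

\bibitem{PSU} G.P. Paternain, M. Salo, G. Uhlmann, \emph{Tensor tomography on surfaces}, Invent. Math. \textbf{193} (2013), 229--247.

\bibitem{R} J. Railo, \emph{Geodesic tomography problems on Riemannian manifolds}, thesis, arXiv:2010.11331.

\bibitem{Sa} M. Salo, \emph{On geometric inverse problems and microlocal analysis}, arXiv:2312.08123.

\bibitem{Sh} V.A. Sharafutdinov, \emph{An integral geometry problem in a nonconvex domain}, Sibirsk. Mat. Zh. \textbf{43} (2002), 1430--1442.

\bibitem{Si} D.O. Sinitsyn, \emph{Geodesics on deformed spheres asymptotically described using the Funk transform}, arXiv:1003.5449.

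\bibitem{SU} P. Stefanov, G. Uhlmann, \emph{Integral geometry of tensor fields on a class of non-simple Riemannian manifolds}, Amer. J. Math. \textbf{130} (2008), 239--268.

\bibitem{T} F. Tr\`eves, \emph{Topological vector spaces, distributions and kernels}, Academic Press, 1967.

\bibitem{P1} \emph{Tensor tomography from two local theorems}, preprint, arXiv:2612.35865.

\bibitem{P2} \emph{Local and global lens rigidity and tensor tomography on Riemannian surfaces}, preprint, arXiv:2612.40316.

\end{thebibliography}

\end{document}
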